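\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathbb M}
\newcommand{\U}{\mathcal U}
\newcommand{\Q}{\mathcal Q}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\Lim}{\operatorname{Lim}}

\begin{document}

\title{Property $\Q$ does not imply coarse embeddability into a reflexive space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a separable Banach space $X$ with the Schur property and with Kalton's property $\Q$ such that $X$ does not embed coarsely, and its unit ball does not embed uniformly, into any reflexive Banach space or any stable metric space. This settles Problem 33 of Baudier and Lancien \cite{BL} in the negative, already for Banach spaces. The constant in property $\Q$ can be taken arbitrarily close to $1$, and $X$ can be made to satisfy the transfinite analogues of property $\Q$ up to any prescribed countable order.
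\end{abstract}

\section{Introduction}

Let $[\N]^k$ be the set of $k$-element subsets of $\N$, written in increasing order. Join two distinct elements $\bar m,\bar n$ by an edge if
$$m_1\le n_1\le m_2\le n_2\le\dots\le m_k\le n_k,$$
or if the same holds with $\bar m$ and $\bar n$ exchanged. This graph has finite diameter. A metric space $(M,d)$ has \emph{property $\Q$} with constant $C$ if, for every $k$ and every $\lambda$-Lipschitz map $f:[\N]^k\to M$, there is an infinite set $\M\subseteq\N$ with $\operatorname{diam}f([\M]^k)\le C\lambda$. The property is due to Kalton \cite{K}; for later work on it, see \cite{B,BSZ,LPP,S}.

For a map $F$ between metric spaces, put
\begin{align*}
\omega_F(r)&=\sup\{d(F(x),F(y)):d(x,y)\le r\},\\
\rho_F(r)&=\inf\{d(F(x),F(y)):d(x,y)\ge r\}.
\end{align*}
The map is a \emph{coarse embedding} if $\omega_F$ is finite and $\rho_F(r)\to\infty$ as $r\to\infty$. It is a \emph{uniform embedding} if $\rho_F(r)>0$ for $r>0$ and $\omega_F(r)\to0$ as $r\to0$. A metric space is \emph{stable} if
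$$\lim_m\lim_n d(x_m,y_n)=\lim_n\lim_m d(x_m,y_n)$$
for all bounded sequences for which both sides exist \cite{KM}.

Kalton proved that every stable metric space admits a map into a reflexive Banach space which is both a coarse and a uniform embedding \cite[Theorem 2.1]{K}. He also showed that a Banach space has property $\Q$ whenever it embeds coarsely or uniformly into a reflexive space, and in this way he excluded $c_0$ and the James space. For spaces of nontrivial type he obtained a converse: property $\Q$ forces reflexivity. The general converse is posed in the book of Baudier and Lancien.

\medskip
\noindent{\bf Question 1} (\cite[Problem 33]{BL}) Does every metric space with property $\Q$ coarsely embed into a reflexive Banach space?
\medskip

Two recent works are close to this question. Baudier, Schlumprecht and Zs\'ak \cite{BSZ} proved that property $\Q$ implies \emph{upper stability}, a relaxation of stability introduced in \cite{B}. Su\'arez \cite{S} found separable $\mathcal L_\infty$-spaces with property $\Q$. To our knowledge, no counterexample was known, even among metric spaces. The most obvious candidates are ruled out by Kalton's own argument, as in the next example.

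\begin{example}\label{ex}
For $x\in\ell_1$, put
$$v_0(x)=\sup\Big\{\Big|\sum_{i\in I}x(i)\Big|: I\subseteq\N\text{ a finite interval}\Big\}.$$
Let $Y$ be the $\ell_1$-sum of the spaces $Y_k=(\ell_1,v_0+k^{-1}\|\cdot\|_1)$, and define $f:[\N]^k\to Y_k$ by $f(\bar m)=k^{-1}\sum_i e_{m_i}$. If $\bar m$ and $\bar n$ are adjacent, the numbers of their elements in any interval differ by at most one. Hence $f$ is $3/k$-Lipschitz. On the other hand, $\|f(\bar m)-f(\bar n)\|\ge1$ whenever $m_k<n_1$. Thus $Y$ does not embed coarsely into a reflexive space, but it fails property $\Q$.
\end{example}

Property $\Q$ detects this example because the averages have a fixed length. This suggests testing also on finite sets of variable length, which we do as follows.

Order the finite subsets of $\N$ by end extension $\preceq$, and put $\max\emptyset=0$. We write $s^\frown n=s\cup\{n\}$ when $n>\max s$. By a \emph{tree} we mean a family $T$ of finite sets that contains $\emptyset$, is closed under initial segments and has no infinite branch. Its set of leaves is $L(T)$. Its \emph{rank} is $r_T(\emptyset)$, where
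$$r_T(s)=\sup\{r_T(s^\frown n)+1:s^\frown n\in T\}.$$
The tree is \emph{full} if $s^\frown n\in T$ for every $s\in T\setminus L(T)$ and every $n>\max s$.

A \emph{schedule} for two full trees $T,T'$ is a rule $\sigma$ that selects, in each pair $(s,t)\in T\times T'$ other than a pair of leaves, a coordinate which is not a leaf. Let $\U$ be a free ultrafilter on $\N$. By well-founded recursion, every bounded function $\varphi:L(T)\times L(T')\to\mathbb R$ has a unique extension $\varphi_\sigma$ to $T\times T'$ with
$$\varphi_\sigma(s,t)=
\begin{cases}
\lim_{n,\U}\varphi_\sigma(s^\frown n,t)&\text{if $\sigma$ selects the first coordinate},\\
\lim_{n,\U}\varphi_\sigma(s,t^\frown n)&\text{if $\sigma$ selects the second coordinate}.
\end{cases}$$
We put $\Lim_\sigma\varphi=\varphi_\sigma(\emptyset,\emptyset)$. A metric space $(M,d)$ is \emph{$C$-stable of order $\xi$} if
$$\Lim_\tau d(f(s),g(t))\le C\,\Lim_\sigma d(f(s),g(t))$$
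for all full trees $T,T'$ of rank at most $\xi$, all bounded maps $f:L(T)\to M$ and $g:L(T')\to M$, all schedules $\sigma,\tau$ and all $\U$.

For $C=1$ and $\xi=1$ this is stability, and the finite orders give a form of upper stability. Reflexive spaces are $3$-stable of every order (Lemma \ref{reflexive}). One could therefore hope to repair Question 1 by lowering the constant or raising the order.

\medskip
\noindent{\bf Question 2:} Are there $C>1$ and a countable ordinal $\xi$ such that every separable Banach space which is $C$-stable of order $\xi$ embeds coarsely into a reflexive space?
\medskip

We answer both questions with one construction.

\medskip
\noindent{\bf Main Theorem} {\it Let $\varepsilon>0$ and let $\xi$ be a countable ordinal. There is a separable Banach space $X$, which is an $\ell_1$-sum of spaces isomorphic to $\ell_1$, with the following properties.
\begin{enumerate}
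\item[\rm(1)] $X$ has property $\Q$ with constant $1+\varepsilon$, and $X$ is $(1+\varepsilon)$-stable of order $\xi$.
\item[\rm(2)] Every map $F$ from $B_X$ into a reflexive Banach space satisfies $\rho_F(1)\le3\,\omega_F(\delta)$ for all $\delta>0$.
\end{enumerate}}

\begin{corollary}\label{cor}
The space $X$ has the Schur property. It does not embed coarsely, and $B_X$ does not embed uniformly, into any reflexive Banach space or any stable metric space. Moreover, $X$ contains a countable $1$-separated set, with property $\Q$, that does not embed coarsely into any such space.
\end{corollary}

Our use of admissible sums over a ground norm follows the work of Costa, Miranda and Ribeiro \cite{CMR} on the weak maximizing property, which builds on Argyros and Raikoftsalis \cite{AR}. In \cite{CMR}, a vector $k_t$ is attached to each path of a weighted tree. A ground norm is then enlarged by admissible sums, so that certain block sequences acquire lower $\ell_1$-estimates while the vectors $k_t$ stay under control. Finally, a sequence of renormings is summed, as in \cite{DFJP}. Our construction starts from the ground norm $v_0$, and it too involves path vectors and a sum of renormings. The lower estimates will give property $\Q$, and the path vectors will prevent the embeddings.

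Admissible sums go back to Tsirelson's space \cite{FJ}, and norms built from sums over intervals to James's space (see \cite{BHO}). Other borrowed ideas are credited where they appear. All spaces are real, $B_X$ is the closed unit ball of $X$, and $(e_i)$ is the unit vector basis of $\ell_1$.

\section{The counterexample and the proofs}

The argument has three parts. We first define $X$ and compute its iterated limits, up to a factor close to $1$, along all trees of rank at most $\xi$. We then find a tree of larger rank whose leaves carry averages of the unit vectors. Two of these averages are close when they are interlaced according to their mass, and far apart when one follows the other. Lastly, we show that no reflexive space can reproduce this behaviour.

We shall use the following facts about a schedule $\sigma$. The functional $\Lim_\sigma$ is linear, monotone and preserves constants. If $\varphi$ depends only on $s\in L(T)$, then $\Lim_\sigma\varphi$ is the iterated limit of $\varphi$ along $T$. This number does not depend on $\sigma$, and we denote it by $\Lim_T\varphi$. These facts follow by well-founded induction.

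A \emph{$\sigma$-play} starts at $(\emptyset,\emptyset)$. At each step, it adds to the coordinate selected by $\sigma$ an integer larger than all those used before. It ends after finitely many steps at a pair of leaves, its \emph{outcome}. For every $p\in\N$,
\begin{equation}\label{plays}
\inf\varphi(s,t)\le\Lim_\sigma\varphi\le\sup\varphi(s,t),
\end{equation}
where $(s,t)$ runs over the outcomes of the $\sigma$-plays that use only integers $\ge p$. Indeed, given an open interval containing $\Lim_\sigma\varphi$, at each step the integers that keep $\varphi_\sigma$ in this interval form a member of $\U$.

A \emph{compact family} is a nonempty family of finite subsets of $\N$ that is closed under taking subsets and is closed in $\{0,1\}^\N$. Given the first condition, the second says that no infinite set has all its finite subsets in the family. In particular, a compact family is a tree.

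For $A=\{a_1<\dots<a_d\}$, let $\pi(A)$ consist of the intervals
$$[1,a_1),\ [a_1,a_2),\ \dots,\ [a_d,\infty),$$
the first of which may be empty, and let $\pi(\emptyset)=\{\N\}$. We write $P_E$ for the coordinate projection onto $E\subseteq\N$.

\subsection{The construction of the space $X$}

We may assume that $\xi\ge\omega$. Fix $\theta\in(0,1)$ with $\theta^{-1}<1+\varepsilon$.

The set $\Lambda=[0,\xi]\times[0,\xi]$ is countable and is well ordered lexicographically. Write it as an increasing union of finite sets $\Lambda_1\subseteq\Lambda_2\subseteq\cdots$. Let $\F$ consist of $\emptyset$ and of the sets $\{a_1<\dots<a_d\}$ for which there are
$$\lambda_1>\dots>\lambda_d\qquad\text{with }\lambda_i\in\Lambda_{a_i}\text{ for each }i.$$
This family is closed under taking subsets. If an infinite set had all its initial segments in $\F$, K\"onig's lemma would give an infinite decreasing sequence in $\Lambda$. Hence $\F$ is a compact family. It will play the role of a Schreier family.

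Starting from the norm $v_0$ of Example \ref{ex}, define norms on $\ell_1$ by
$$v_{n+1}(x)=\sup_{A\in\F}\ \sum_{E\in\pi(A)}v_n(P_Ex).$$
By induction, $v_0\le v_1\le\dots\le\|\cdot\|_1$, and $v_n(P_Ex)\le v_n(x)$ for every interval $E$. For $j\in\N$, put
$$|x|_j=(1-\theta)\sum_{n=0}^{j-1}\theta^nv_n(x)+\theta^j\|x\|_1.$$
The coefficients add up to $1$, so
\begin{equation}\label{compare}
\max\{v_0(x),\theta^j\|x\|_1\}\le|x|_j\le\min\{\|x\|_1,\ v_j(x)+\theta^j\|x\|_1\}.
\end{equation}

Let $X$ be the space of arrays $x=(x_j)_{j\in\N}$, where $x_j\in\ell_1$ is supported in $[j,\infty)$, such that
$$\|x\|=\sum_{j=1}^\infty|x_j|_j<\infty.$$
By \eqref{compare}, $X$ is an $\ell_1$-sum of spaces isomorphic to $\ell_1$, and so it is a separable Banach space. For an interval $E$, the formula $P_Ex=(P_Ex_j)_j$ defines a contractive projection on $X$.

\begin{lemma}\label{basic}
The space $X$ has the following properties.
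\begin{enumerate}
\item[\rm(a)] Each $P_{[1,a)}$ has finite rank, and $P_{[1,a)}x\to x$ as $a\to\infty$ for every $x\in X$.
\item[\rm(b)] If $\|x^{(n)}\|\le R$ for all $n$, then the coordinatewise limit $x$ of $(x^{(n)})$ along $\U$ belongs to $X$, and $\|x\|\le R$.
\item[\rm(c)] $\|x\|\ge\theta\sum_{E\in\pi(A)}\|P_Ex\|$ for all $x\in X$ and $A\in\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The projection $P_{[1,a)}$ annihilates the rows with $j\ge a$, so it has finite rank. The convergence holds in each row by \eqref{compare}, and hence in $X$ by dominated convergence.

(b) By (a), $\|P_{[1,a)}x\|=\lim_{n,\U}\|P_{[1,a)}x^{(n)}\|\le R$ for every $a$. By \eqref{compare}, each $x_j$ belongs to $\ell_1$. Letting $a\to\infty$, we get $\sum_{j\le J}|x_j|_j\le R$ for every $J$.

(c) For $y\in\ell_1$, the definition of $v_{n+1}$ and the inequality $v_j\le\|\cdot\|_1$ give
\begin{align*}
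\theta\sum_{E\in\pi(A)}|P_Ey|_j
&\le(1-\theta)\sum_{n=1}^{j}\theta^nv_n(y)+\theta^{j+1}\|y\|_1\\
&\le(1-\theta)\sum_{n=1}^{j-1}\theta^nv_n(y)+\theta^j\|y\|_1\le|y|_j.
\end{align*}
Apply this to $y=x_j$ and sum over $j$.
\end{proof}

We now split a map on a tree into the increments of its iterated limits, as is customary for maps on $[\N]^k$ (see \cite{K,BSZ}). Let $T$ be a full tree and let $f:L(T)\to X$ be bounded. By Lemma \ref{basic}(b), $f$ extends to a bounded map on $T$ such that $f(s)$ is the coordinatewise limit of $f(s^\frown n)$ along $\U$ whenever $s$ is not a leaf. Define $\ell_f:T\to[0,\infty]$ by $\ell_f=0$ on $L(T)$ and
$$\ell_f(s)=\lim_{n,\U}\big(\|f(s^\frown n)-f(s)\|+\ell_f(s^\frown n)\big)$$
on the other nodes.

\begin{proposition}\label{limits}
Let $T,T'$ be full trees of rank at most $\xi$, let $f:L(T)\to X$ and $g:L(T')\to X$ be bounded, and put
$$D=\|f(\emptyset)-g(\emptyset)\|+\ell_f(\emptyset)+\ell_g(\emptyset).$$
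Then $\theta D\le\Lim_\sigma\|f(s)-g(t)\|\le D$ for every schedule $\sigma$.
\end{proposition}

\begin{proof}
Put $\varphi(s,t)=\|f(s)-g(t)\|$ on pairs of leaves. The triangle inequality and well-founded induction show that
$$\varphi_\sigma(s,t)\le\|f(s)-g(t)\|+\ell_f(s)+\ell_g(t)$$
on all of $T\times T'$. This gives the upper estimate.

For the lower estimate, fix a real number $c<D$ and $\eta>0$. We construct a $\sigma$-play $(s_i,t_i)_{i=0}^d$ and integers $1=a_0<a_1<\dots<a_d$. Write $u_0=f(\emptyset)-g(\emptyset)$ and, for $i\ge1$,
$$u_i=\big(f(s_i)-g(t_i)\big)-\big(f(s_{i-1})-g(t_{i-1})\big).$$
Throughout the play we keep
\begin{equation}\label{invariant}
\varphi_\sigma(s_i,t_i)<\Lim_\sigma\varphi+\eta,\qquad
\sum_{l=0}^i\|u_l\|+\ell_f(s_i)+\ell_g(t_i)>c.
\end{equation}
Both inequalities hold for $i=0$.

Suppose that $(s_{i-1},t_{i-1})$ has been chosen and is not a pair of leaves. Put $\lambda_i=(r_T(s_{i-1}),r_{T'}(t_{i-1}))\in\Lambda$. Choose $a_i>a_{i-1}$ so large that
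$$\lambda_i\in\Lambda_{a_i}\qquad\text{and}\qquad\|P_{[a_i,\infty)}u_{i-1}\|<2^{-i}\eta.$$
Next, consider the integers $n$ that can be played at this step. Those for which \eqref{invariant} remains true form a member of $\U$, by the definitions of $\varphi_\sigma$, $\ell_f$ and $\ell_g$. As a function of $n$, the vector $u_i$ tends to zero coordinatewise along $\U$. Since $P_{[1,a_i)}$ has finite rank, we can choose $n$ so that \eqref{invariant} holds and
$$\|P_{[1,a_i)}u_i\|<2^{-i}\eta.$$

The play ends at a pair of leaves $(s_d,t_d)$. Each step lowers one of the two ranks and leaves the other unchanged. Hence $\lambda_1>\dots>\lambda_d$, and $A=\{a_1,\dots,a_d\}\in\F$. Let $E_0<\dots<E_d$ be the intervals of $\pi(A)$. Our choices give $\sum_{i=0}^d\|u_i-P_{E_i}u_i\|\le2\eta$. By Lemma \ref{basic}(c) and \eqref{invariant},
\begin{align*}
\Lim_\sigma\varphi+\eta
&>\|f(s_d)-g(t_d)\|=\Big\|\sum_{i=0}^du_i\Big\|
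\ge\Big\|\sum_{i=0}^dP_{E_i}u_i\Big\|-2\eta\\
&\ge\theta\sum_{i=0}^d\|P_{E_i}u_i\|-2\eta\ge\theta c-4\eta.
\end{align*}
Let $\eta\to0$ and $c\to D$.
\end{proof}

\subsection{The construction of the auxiliary averages}

For a finite set $B\subseteq\N$, define a seminorm on $\ell_1$ by
$$V_B(x)=\sum_{E\in\pi(B)}\Big|\sum_{i\in E}x(i)\Big|.$$
Our first lemma says that each $v_n$ uses only a compact family of cuts.

\begin{lemma}\label{cuts}
For every $n\ge0$ there is a compact family $\G_n$ such that $v_n(x)\le\sup_{B\in\G_n}V_B(x)$ for all $x\in\ell_1$.
\end{lemma}

\begin{proof}
For $\G_0$, take the sets with at most two elements. Given $\G_n$, let $\G_{n+1}$ consist of the finite sets $B$ for which there is $A\in\F$ with
$$(B\cap E)\setminus A\in\G_n\qquad\text{for every }E\in\pi(A).$$
This family contains $\emptyset$ and is closed under taking subsets.

Suppose that an infinite set $S$ has all its finite subsets in $\G_{n+1}$. For each $m$, let $A_m\in\F$ witness that $S\cap[1,m]\in\G_{n+1}$. A subsequence of $(A_m)$ converges to some $A\in\F$. Given $q>\max A$, choose $m\ge q$ with $A_m\cap[1,q]=A$. The interval $(\max A,q]$ misses $A_m$, so it lies in a single member of $\pi(A_m)$. Hence $S\cap(\max A,q]\in\G_n$. Since $q$ is arbitrary, this contradicts the compactness of $\G_n$. Thus $\G_{n+1}$ is compact.

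Finally, let $A\in\F$, and choose $B_E\in\G_n$ for each $E\in\pi(A)$. The set $B=A\cup\bigcup_E(B_E\cap E)$ belongs to $\G_{n+1}$, and
$$\sum_{E\in\pi(A)}V_{B_E}(P_Ex)=V_B(x).$$
Taking suprema, we obtain the estimate for $v_{n+1}$ from the one for $v_n$.
\end{proof}

A \emph{weighted tree} is a full tree $T$ together with a function $\psi:T\setminus\{\emptyset\}\to(0,1]$ whose values along the path to each leaf add up to $1$. For $t\in T$, define the path vector
$$k_t=\sum_{\emptyset\ne s\preceq t}\psi(s)\,e_{\max s}\in\ell_1.$$
It is nonnegative and supported on $t$. Moreover, $\|k_t\|_1\le1$, with equality exactly when $t$ is a leaf.

The next lemma is a version of Pt\'ak's lemma \cite{P} in which each coefficient depends only on the integers chosen so far. Its proof follows the repeated averages of Argyros, Mercourakis and Tsarpalias \cite{AMT}.

\begin{lemma}\label{averages}
For every compact family $\HH$ and every $\gamma>0$, there is a weighted tree $T$ such that $\sum_{a\in A}k_t(a)\le\gamma$ for all $t\in L(T)$ and $A\in\HH$.
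\end{lemma}

\begin{proof}
We use induction on the rank of $\HH$. If $\HH=\{\emptyset\}$, take the tree whose leaves are the singletons, with $\psi=1$.

Suppose that $\HH\ne\{\emptyset\}$. For $p\ge0$, put
$$\HH_p=\{\emptyset\}\cup\bigcup_{a\le p}\{A\ne\emptyset:\min A>a,\ \{a\}\cup A\in\HH\}.$$
This is a compact family. It is a finite union of trees of rank smaller than that of $\HH$, and the rank of a finite union of trees is the largest of their ranks. The induction hypothesis therefore gives a weighted tree $T_p$ for $\HH_p$ and $\gamma/2$.

Fix an integer $K\ge2/\gamma$. We form $T$ by running $K$ rounds, one after another. If $p$ is the largest integer used before a round begins, with $p=0$ for the first round, that round follows $T_p$ from its root to a leaf, using only integers larger than $p$. All weights are divided by $K$. Every round is finite, so $T$ is a weighted tree. Each leaf has the form $t=t_1\cup\dots\cup t_K$, where $t_l$ is the leaf reached in round $l$, and
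$$k_t=\frac1K\,(y_1+\dots+y_K),$$
where $y_l$ is the path vector of $t_l$ in the tree used in that round.

Let $A\in\HH$ meet $t$. Put $a=\min(A\cap t)$, and let $a\in t_{l_0}$. The rounds before $l_0$ contribute nothing to $\sum_{i\in A}k_t(i)$, and round $l_0$ contributes at most $1/K$. If $l>l_0$ and $p=\max t_{l-1}$, then $a\le p$, and so $A\cap t_l\in\HH_p$. Thus round $l$ contributes at most $\gamma/(2K)$. The total is at most $1/K+\gamma/2\le\gamma$.
\end{proof}

Unlike the averages of Example \ref{ex}, two of these averages can have very different lengths and coefficients. We therefore interlace them by always extending the one that has less mass. For a weighted tree $T$, the \emph{balanced schedule} for $(T,T)$ selects the first coordinate of $(s,t)$ if $\|k_s\|_1\le\|k_t\|_1$, and the second coordinate otherwise. The selected coordinate is not a leaf unless both are, so this is a schedule.

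\begin{proposition}\label{balanced}
For every $\delta>0$ there are $j\in\N$ and a weighted tree $T$ such that $|k_s-k_t|_j\le\delta$ for every outcome $(s,t)$ of a play that follows the balanced schedule.
\end{proposition}

\begin{proof}
Choose $j$ with $2\theta^j\le\delta/2$. Let $\HH$ consist of the finite sets $\{a_1<\dots<a_d\}$ for which some $B\in\G_j$ meets $(a_i,a_{i+1}]$ for every $i<d$. This family contains $\emptyset$ and is closed under taking subsets. Suppose that an infinite set $\{a_1<a_2<\cdots\}$ had all its initial segments in $\HH$. A cluster point of the corresponding sets $B$ would belong to $\G_j$ and meet every interval $(a_i,a_{i+1}]$, which is impossible for a finite set. Hence $\HH$ is compact. Let $T$ be given by Lemma \ref{averages} for $\HH$ and $\gamma=\delta/8$.

Fix an outcome $(s,t)$ of a balanced play, and put
$$\alpha(p)=\sum_{i<p}k_s(i),\qquad\beta(p)=\sum_{i<p}k_t(i).$$
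Just before an integer $a$ was played, the position was $(s\cap[1,a),t\cap[1,a))$. The definition of the schedule therefore gives
\begin{equation}\label{behind}
\alpha(a)\le\beta(a)\quad(a\in s),\qquad\beta(b)\le\alpha(b)\quad(b\in t).
\end{equation}
For $u\in[0,1)$, let $a(u)\in s$ and $b(u)\in t$ be determined by
$$\alpha(a(u))\le u<\alpha(a(u)+1),\qquad\beta(b(u))\le u<\beta(b(u)+1).$$
The set $\{u:a(u)=a\}$ has length $k_s(a)$, and similarly for $t$. Hence
\begin{equation}\label{coupling}
k_s-k_t=\int_0^1\big(e_{a(u)}-e_{b(u)}\big)\,du.
\end{equation}

Let $B\in\G_j$, and consider the elements of $s$ that come last before a cut:
$$s_B=\big\{\max(s\cap[1,p)):p\in B,\ s\cap[1,p)\ne\emptyset\big\}.$$
Define $t_B$ in the same way. If $a<a'$ belong to $s_B$ and $a=\max(s\cap[1,p))$ with $p\in B$, then $a<p\le a'$. Thus $s_B\in\HH$, and likewise $t_B\in\HH$.

The number $V_B(e_{a(u)}-e_{b(u)})$ is $0$ if $a(u)$ and $b(u)$ lie in the same member of $\pi(B)$, and is $2$ otherwise. In the second case, we claim that $a(u)\in s_B$ or $b(u)\in t_B$. By the symmetry of \eqref{behind}, we may assume that $a(u)<p\le b(u)$ for some $p\in B$. Then $\beta(p)\le u<\alpha(p)$. For $a=\max(s\cap[1,p))\in s_B$, we get from \eqref{behind} that
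$$\alpha(a)\le\beta(a)\le\beta(p)\le u<\alpha(p)=\alpha(a+1).$$
Hence $a(u)=a$, which proves the claim.

It now follows from \eqref{coupling} and the choice of $T$ that
$$V_B(k_s-k_t)\le2\sum_{a\in s_B}k_s(a)+2\sum_{b\in t_B}k_t(b)\le4\gamma=\frac\delta2.$$
By Lemma \ref{cuts}, $v_j(k_s-k_t)\le\delta/2$. Since $\|k_s-k_t\|_1\le2$, inequality \eqref{compare} gives $|k_s-k_t|_j\le\delta/2+2\theta^j\le\delta$.
\end{proof}

\subsection{The proof of the Main Theorem}

It remains to see what reflexivity imposes on limits along trees of arbitrary rank. The proof of the next lemma adapts the duality argument that Kalton used for $[\N]^k$ in \cite{K}.

\begin{lemma}\label{reflexive}
Every reflexive Banach space $Z$ is $3$-stable of every order.
\end{lemma}

\begin{proof}
Let $T,T'$ be full trees, let $f:L(T)\to Z$ and $g:L(T')\to Z$ be bounded, and let $\sigma,\tau$ be schedules. Extend $f$ and $g$ to all nodes by taking weak limits along $\U$. Put
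$$z=f(\emptyset),\qquad z'=g(\emptyset),\qquad m=\Lim_\sigma\|f(s)-g(t)\|.$$
For each $s\in L(T)$, choose $h(s)\in B_{Z^*}$ with $\langle h(s),f(s)-z'\rangle=\|f(s)-z'\|$. Extend $h$ to $T$ by weak$^*$ limits along $\U$.

The function $(s,t)\mapsto\langle h(s),g(t)-z'\rangle$ on $T\times T'$ satisfies the recursion that defines $\Lim_\sigma$. Hence
$$\Lim_\sigma\langle h(s),g(t)-z'\rangle=\langle h(\emptyset),g(\emptyset)-z'\rangle=0.$$
On pairs of leaves we have
$$\|f(s)-z'\|\le\|f(s)-g(t)\|+\langle h(s),g(t)-z'\rangle.$$
Applying $\Lim_\sigma$, we obtain $\Lim_T\|f(s)-z'\|\le m$. By symmetry, $\Lim_{T'}\|g(t)-z\|\le m$. Testing against a functional that norms $z-z'$ also gives $\|z-z'\|\le\Lim_T\|f(s)-z'\|\le m$. Finally, we apply $\Lim_\tau$ to
$$\|f(s)-g(t)\|\le\|f(s)-z'\|+\|z'-z\|+\|z-g(t)\|$$
and conclude that $\Lim_\tau\|f(s)-g(t)\|\le3m$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
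Let $X$ be the space of Subsection 2.1.

(1) The number $D$ in Proposition \ref{limits} does not depend on the schedule. Hence $X$ is $\theta^{-1}$-stable of order $\xi$, and $\theta^{-1}<1+\varepsilon$.

To prove property $\Q$, let $f:[\N]^k\to X$ be $\lambda$-Lipschitz. We may assume that $\lambda>0$. The map $f$ is bounded, and $[\N]^k$ is the set of leaves of the full tree $T$ of sets with at most $k$ elements. This tree has rank $k<\xi$. Let $\sigma$ be the schedule for $(T,T)$ that selects the two coordinates alternately. The two leaves in any outcome are adjacent. By \eqref{plays} and Proposition \ref{limits}, applied with $g=f$,
$$2\theta\,\ell_f(\emptyset)\le\Lim_\sigma\|f(s)-f(t)\|\le\lambda.$$
We apply Proposition \ref{limits} again, now with $T'=\{\emptyset\}$ and $g(\emptyset)=f(\emptyset)$. This gives
$$\Lim_T\|f(s)-f(\emptyset)\|\le\ell_f(\emptyset)\le\frac{\lambda}{2\theta}<\frac{(1+\varepsilon)\lambda}2.$$

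Extend the function $\chi(s)=\|f(s)-f(\emptyset)\|$ from $L(T)$ to $T$ by iterated limits along $\U$. Choose $n_1<n_2<\cdots$ recursively so that $\chi(s)<(1+\varepsilon)\lambda/2$ for every $s\in T$ consisting of chosen integers. This is possible because each step imposes finitely many conditions, each satisfied on a member of $\U$. For $\M=\{n_1,n_2,\dots\}$, we obtain $\operatorname{diam}f([\M]^k)\le(1+\varepsilon)\lambda$.

(2) Let $F$ map $B_X$ into a reflexive space, and let $\delta>0$. We may assume that $\omega_F(\delta)<\infty$. Then $F$ is bounded, since $B_X$ is convex and bounded.

Take $j$ and $T$ from Proposition \ref{balanced}. For $t\in L(T)$, let $y_t$ be the array whose $j$th row is $P_{[j,\infty)}k_t$ and whose other rows are zero. By \eqref{compare}, $y_t\in B_X$. If $s,t\subseteq[j,\infty)$, then $\|y_s-y_t\|=|k_s-k_t|_j$. Put
$$\varphi(s,t)=\|F(y_s)-F(y_t)\|.$$

Let $\sigma$ be the balanced schedule. Proposition \ref{balanced} and \eqref{plays}, with $p=j$, give
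$$\Lim_\sigma\varphi\le\omega_F(\delta).$$
Let $\tau$ be the schedule that selects the first coordinate until it becomes a leaf, and the second coordinate afterwards. Every outcome of a $\tau$-play satisfies $\max s<\min t$, and so
$$|k_s-k_t|_j\ge v_0(k_s-k_t)\ge\sum_{i\le\max s}k_s(i)=1.$$
Using \eqref{plays} once more, we get $\Lim_\tau\varphi\ge\rho_F(1)$. Lemma \ref{reflexive} now yields
$$\rho_F(1)\le\Lim_\tau\varphi\le3\Lim_\sigma\varphi\le3\,\omega_F(\delta).\qedhere$$
\end{proof}

\begin{remark}
The Main Theorem fails for $\varepsilon=0$ and $\xi\ge1$. Indeed, a space that is $1$-stable of order $1$ is stable, and so it embeds coarsely and uniformly into a reflexive space by \cite[Theorem 2.1]{K}. Our result shows that no constant larger than $1$ can be allowed in that theorem. The space $X$ depends on $\xi$. We do not know whether a separable metric space that is $C$-stable of all countable orders at once, for a single $C$, must embed coarsely into a reflexive space.
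\end{remark}

We conclude by deducing the statements about embeddings.

\begin{proof}[Proof of Corollary \ref{cor}]
The Schur property holds in $\ell_1$ and is preserved by isomorphisms and $\ell_1$-sums, so $X$ has it.

Let $Z$ be reflexive. If $F:B_X\to Z$ is uniformly continuous, then letting $\delta\to0$ in part (2) of the Main Theorem gives $\rho_F(1)=0$. Thus $F$ is not a uniform embedding.

Now let $G:X\to Z$ satisfy $\omega_G(1)<\infty$. For $r>0$, apply part (2) to the map $F(x)=G(rx)$ on $B_X$, with $\delta=1/r$. We obtain
$$\rho_G(r)\le\rho_F(1)\le3\,\omega_F(1/r)\le3\,\omega_G(1).$$
Hence $\rho_G$ is bounded, and $G$ is not a coarse embedding.

An embedding of either kind into a stable metric space could be composed with the map given by \cite[Theorem 2.1]{K}. The result would be an embedding of the same kind into a reflexive space, so no such embedding exists.

Finally, let $M$ be a maximal $1$-separated subset of $X$. It is countable, and it inherits property $\Q$ with constant $1+\varepsilon$. Any map that sends each $x\in X$ to a point of $M$ within distance $1$ of $x$ is a coarse embedding of $X$ into $M$. Therefore $M$ does not embed coarsely into any reflexive Banach space or any stable metric space.
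\end{proof}

\end{document}
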